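# THE DISORDER PROBLEM FOR A SOURCE MOVING THROUGH A LINE OF SENSORS

Claude

*Autonomous unpublished manuscript*

A source appears at an unknown time and moves along a line of sensors with exponential holding times of rates $\rho_k$, adding a drift to the Wiener process recorded by the sensor it occupies. We prove a dichotomy. If $\sum\rho_k^{-2}=\infty$, then estimating the time of disorder from the whole record is exactly equivalent to the classical problem for a source at rest. Otherwise the record is absolutely continuous with respect to pure noise. For constant rates we find the information rate in closed form, and with it the minimal delay in the Bayesian and variational problems up to an iterated logarithm. An exact equivalence also holds for a compound Poisson source with exponential jumps in gamma noise. The proofs combine the Burke property of exponential functionals with a martingale argument along the line of sensors.

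**1. Introduction.** Suppose that a disturbance begins at an unknown time $\theta$ and then travels from one sensor to the next, its position being unobserved. One may want to raise an alarm soon after $\theta$ (the *sequential* problem), or to estimate $\theta$ from the complete record (the *a posteriori* problem).

For a disturbance at rest, the sequential problem was solved by Shiryaev [19] for a Wiener process, by Peskir and Shiryaev [14] for a Poisson process and by Gapeev [6] for a compound Poisson process with exponential jumps. Dayanik and Sezer [3] treated general jump distributions by successive approximation. The exact risk in the a posteriori Wiener problem was found by Ibragimov and Has'minskii [8] and Rubin and Song [17]. The explicit sequential solutions all rely on a one-dimensional sufficient statistic, which is lost when the disturbance moves. Moving and spreading disturbances were studied in [15, 16]. For hidden Markov models the first-order theory [5, 20] expresses the delay through an information rate, which in general has no closed form. For several change points, the known bounds that match the risk of an isolated change require the changes to be well separated (see [21]).

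The aim of this paper is to carry the search for explicitly solvable disorder problems, pursued in [6], to a model whose a posteriori distribution is infinite-dimensional. The main result is that *a source which can be distinguished from noise with certainty can be dated exactly as accurately as a source at rest*. This holds at every signal strength and speed, and for every loss function. It gives an exact minimax risk for multiple change points with no separation condition. Motion does affect the sequential problem, and we compute its cost explicitly.

The likelihood in our model is a partition function of the O'Connell–Yor polymer [13]. Our basic tool is the Brownian Burke theorem of [13], which derives from Matsumoto and Yor [11]; its iteration over many levels is standard (see [18]). Polymers were linked to the tracking of a hidden walk by Kim and Lamacraft [10] and by Gerbino, Giachetti, Le Doussal and De Luca [7]. Limits of ratios of partition functions under pure noise, with constant rates, were obtained in [1]. Our information rate can be read off formally from the moment exponents of Janjigian [9]. To our knowledge, the equivalence of experiments, the dichotomy and the entropy bounds below are new.

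Section 2 formulates the problems. Section 3 treats finitely many sensors and evaluates their relative entropy. Section 4 solves the a posteriori problem. Section 5 deals with the variational and Bayesian problems, where we obtain the delay asymptotically but not the exact optimal stopping boundary. Section 6 proves the equivalence for a compound Poisson source with exponential jumps.

**2. Formulation of the a posteriori and sequential problems.** Fix $\mu>0$ and known rates $\rho_0,\rho_1,\ldots>0$. Let $\eta_k$ be exponential variables with rates $\rho_k$ and let $W^k$ be two-sided standard Wiener processes, all independent. Put $\theta_0=\theta$ and $\theta_{k+1}=\theta_k+\eta_k$. Sensor $k$ records

$$dX^k_t=\mu\,\mathbf 1_{\{\theta_k\le t<\theta_{k+1}\}}\,dt+dW^k_t\qquad(t\in\mathbb R),\qquad X^k_0=0.\tag{2.1}$$

We also allow a *finite line*, on which the source stays at a last sensor $N$ forever. Write $P^s$ for the probability when $\theta=s\in\mathbb R$, and $P^\infty$ for pure noise. Densities and entropies refer to the laws of the observations. Set $\mathcal G_n=\sigma(X^0,\dots,X^{n-1})$.

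A source at rest produces a single process $Y$ with $dY_t=\mu\mathbf 1_{\{t\ge s\}}dt+dW_t$. Its law $Q^s$ satisfies

$$\frac{dQ^s}{dQ^r}=\frac{\ell_Y(s)}{\ell_Y(r)},\qquad \ell_Y(s)=\exp(-\mu Y_s+\mu^2s/2).\tag{2.2}$$

We say that $(P^s)$ *reduces to* $(Q^s)$ if some process $Y$, a function of the observations, satisfies

$$Y\text{ has law }Q^s\text{ under }P^s,\qquad \frac{dP^s}{dP^r}=\frac{\ell_Y(s)}{\ell_Y(r)}\qquad(r,s\in\mathbb R).\tag{2.3}$$

Then $Y$ is sufficient and the two experiments are equivalent in the sense of Blackwell and Le Cam. Every decision problem about $\theta$ has the same attainable risks in both.

In the sequential problems $\theta=0$ with probability $\pi<1$, and otherwise $\theta$ is exponential with rate $\lambda$. Denote the resulting measure by $P_\pi$. Let $\mathcal F_t$ be generated by all the sensors on $[0,t]$, and let $\pi_t=P_\pi[\theta\le t\mid\mathcal F_t]$. The *variational* and *Bayesian* problems ask for

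$$d(\alpha)=\inf\{E_\pi[\tau-\theta]^+:P_\pi[\tau<\theta]\le\alpha\},\tag{2.4}$$

$$V(\pi)=\inf_\tau\{P_\pi[\tau<\theta]+cE_\pi[\tau-\theta]^+\},\tag{2.5}$$

where $\tau$ runs over $(\mathcal F_t)$ stopping times and $c>0$.

The answers involve the digamma function $\psi$ through

$$b(a)=\log a-\psi(a)-\frac1{2a},\qquad a_k=\frac{\rho_k}{\mu^2}.\tag{2.6}$$

By Binet's formula, $b$ is positive and decreasing, and $b(a)\sim1/(12a^2)$ as $a\to\infty$. By a change of the time unit, we take $\mu=1$ in Section 3 and in the proofs of Sections 4 and 5.

**3. Preliminary results.** Write $\mathrm{KL}$ for relative entropy and $\mathrm{Gamma}(m)$ for the gamma law with shape $m$ and scale 1. We use the following result ([13], Theorem 5, with time reversed; the gamma law is due to Dufresne [4]). *Let $B$ and $C$ be independent standard Wiener processes, let $m>0$ and put*

$$g_t=\int_t^\infty\exp\big(B_u-B_t+C_u-C_t-m(u-t)\big)\,du.\tag{3.1}$$

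*Then $1/g_r$ is $\mathrm{Gamma}(m)$, and the increments of $C_t+\log g_t$ on $[r,\infty)$ form a standard Wiener process independent of $g_r$.*

Call a process $V$ a *marker* of a random time $T$ if its conditional law, given the rest of the model, is $Q^T$. The first lemma turns a marker of the time at which the source leaves a sensor into a marker of the time at which it arrived.

LEMMA 3.1. *Let $\eta$ be exponential with rate $a$. Let $X$ be a Wiener process with an added unit drift on $[s,s+\eta)$, and let $V$ be a marker of $s+\eta$. Put*

$$\Lambda(t)=a\int_t^\infty e^{X_u-X_t-(a+1/2)(u-t)}\,\ell_V(u)\,du\tag{3.2}$$

*and define $Y=T_a(X,V)$ by $\ell_Y=\Lambda/\Lambda(0)$. Let $R^r$ be the law under which $X$ is a Wiener process and $V$ is independent of it with law $Q^r$.*

(i) *The law of $(X,V)$ has density $\Lambda(s)/\ell_V(r)$ with respect to $R^r$, and $Y$ has law $Q^s$.*

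(ii) *Under $R^r$, the increments of $Y$ on $[r,\infty)$ form a Wiener process with unit drift, independent of $q=\Lambda(r)/\ell_V(r)$. Moreover, $a/q$ is $\mathrm{Gamma}(a+1)$.*

PROOF. The density follows from Girsanov's theorem and (2.2) by averaging over $\eta$. In particular, $\Lambda$ is finite, positive and continuous.

For (ii), apply (3.1) on $[r,\infty)$ with $B=X$, $C_t=t-V_t$ and $m=a+1$. Then $\Lambda(t)/\ell_V(t)=ag_t$, and $Y_t$ differs from $t-(C_t+\log g_t)$ by a constant. This proves (ii).

Let $P^s$ denote here the law of $(X,V)$. Since $dP^r/dR^r=q$, the independence in (ii) shows that $Y$ has unit drift on $[r,\infty)$ under $P^r$ as well. For $s\ge r$ we have $dP^s/dP^r=\ell_Y(s)/\ell_Y(r)$. Hence, under $P^s$, the increments of $Y$ on $[r,\infty)$ are those of $Q^s$. Letting $r\to-\infty$ completes the proof. $\square$

The map $T_a$ acts on increments and commutes with time shifts. The variable $q$ and the increments of $Y$ after $r$ depend only on the increments of $(X,V)$ after $r$.

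Let $V^n$ be a marker of $\theta_n$. Put $Y^{n,n}=V^n$ and $Y^{n,k}=T_{a_k}(X^k,Y^{n,k+1})$ for $k=n-1,\dots,0$.

LEMMA 3.2. *The laws of $(X^0,\dots,X^{n-1},V^n)$ reduce to $(Q^s)$ with $Y=Y^{n,0}$. Let $R$ be the law under which these processes are independent, the $X^k$ are Wiener processes and $V^n$ has law $Q^0$. Then*

$$\mathrm{KL}(P^0\|R)=\sum_{k<n}\big(\log a_k-\psi(a_k)\big).\tag{3.3}$$

PROOF. Let $P_k^s$ be the law of $(X^k,\dots,X^{n-1},V^n)$ given $\theta_k=s$. Suppose that $(P^s_{k+1})$ reduces to $(Q^s)$ with $Y'=Y^{n,k+1}$, which is true for $k+1=n$. Given $\theta_k=s$ and $\eta_k$, the process $X^k$ is independent of the later ones, and these have law $P_{k+1}^{s+\eta_k}$. So $(X^k,Y')$ is a pair as in Lemma 3.1. The density of $P^s_k$ with respect to the product of Wiener measure and $P^r_{k+1}$ is $\Lambda_k(s)/\ell_{Y'}(r)$, where $\Lambda_k$ is given by (3.2) for this pair. Thus $(P_k^s)$ reduces to $(Q^s)$, and the first claim follows by induction.

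Taking $r=s=0$ gives $dP^0/dR=\prod_{k<n}q_k$ with $q_k=\Lambda_k(0)/\ell_{Y^{n,k+1}}(0)$. Apply Lemma 3.1(ii) for $k=n-1,\dots,0$ in turn. It shows that under $R$ the variables $a_k/q_k$ are independent and $\mathrm{Gamma}(a_k+1)$. Under $P^0$ they are therefore $\mathrm{Gamma}(a_k)$, which gives (3.3). $\square$

The same lemma can be read backward in time. A *reversed marker* of $T$ is a process $U$ with $dU_t=\mathbf 1_{\{t<T\}}dt+dW_t$ and independent noise. Its likelihood is $\tilde\ell_U(s)=\exp(U_s-s/2)$.

LEMMA 3.3. *Let $U$ be a reversed marker of $\theta$. There is a probability density $f_n$, measurable with respect to $\mathcal G_n\vee\sigma(U)$, such that under each $P^s$*

$$f_n(\theta_n+u)=\frac{e^{B_u-|u|/2}}{\int_{\mathbb R}e^{B_v-|v|/2}\,dv}\qquad(u\in\mathbb R)\tag{3.4}$$

*for some two-sided standard Wiener process $B$. Let $m_n$ be the median of $f_n$. Then, for each $s$,*

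$$\lim_{K\to\infty}\sup_nP^s[\,|\theta_n-m_n|>K\,]=0,\tag{3.5}$$

*and this remains true if $U$ is replaced by a reversed marker of the fixed time $0$.*

PROOF. Regard $\theta_n$ as the parameter and reverse time. The processes $X^{n-1},\dots,X^0,U$ then form an instance of Lemma 3.2. This produces a process $U^n$ which, when $\theta_n=0$, has the law of a reversed marker of $0$. The construction commutes with shifts. Since the holding times are independent of the noise, the record shifted by $\theta_n$ has the same law under $P^s$ as the record with $\theta_n=0$. Normalizing $\tilde\ell_{U^n}$ therefore gives (3.4).

By (3.4), the law of $\theta_n-m_n$ does not depend on $n$, whence (3.5). Replacing $U$ multiplies the probability by the density $\tilde\ell_U(0)/\tilde\ell_U(\theta)$. This density does not depend on $n$, so (3.5) is preserved. $\square$

We can now evaluate the relative entropy $K_n$ of $P^0$ with respect to $P^\infty$ on $\mathcal G_n$.

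PROPOSITION 3.4. *For all $n$ and all positive rates,*

$$K_n=\sum_{k<n}b(a_k)+J_n,\qquad 0\le J_n\le\log2.\tag{3.6}$$

PROOF. Work under $P^0$. Let $M_n$ be the conditional law of $V^n$ given $\mathcal G_n$, and put $J_n=E\,\mathrm{KL}(Q^{\theta_n}\|M_n)\ge0$. The chain rule gives

$$\mathrm{KL}(P^0\|R)=K_n+E\,\mathrm{KL}(M_n\|Q^0),$$

$$\sum_{k<n}\frac1{2a_k}=E\,\mathrm{KL}(Q^{\theta_n}\|Q^0)=J_n+E\,\mathrm{KL}(M_n\|Q^0).$$

Together with (3.3), these yield the identity in (3.6).

Under $P^0$ the process $U$ is independent of the rest of the model. So $M_n$ is also the conditional law of $V^n$ given $\mathcal G_n\vee\sigma(U)$. It therefore minimizes $E\,\mathrm{KL}(Q^{\theta_n}\|M)$ over random measures $M$ measurable with respect to this $\sigma$-field. Choose $M=\int Q^uf_n(u)\,du$. We have $\ell_{V^n}(\theta_n+u)/\ell_{V^n}(\theta_n)=e^{B'_u-|u|/2}$, where $B'$ is a Wiener process independent of $B$. Hence

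$$J_n\le E\log\int e^{B_u-|u|/2}\,du-E\log\int e^{B_u+B'_u-|u|}\,du.$$

Both terms are finite by Dufresne's identity. By Brownian scaling, the second integral is distributed as one half of the first. Thus $J_n\le\log 2$. $\square$

**4. Solution of the a posteriori problem.** On an infinite line there is no last sensor to supply a marker. The main step is to show that a marker placed far down the line carries almost no further information about $\theta$.

THEOREM 4.1. *Suppose that the observations are given by* (2.1).

(i) *If the line is finite or $\sum_k\rho_k^{-2}=\infty$, then $(P^s)$ reduces to $(Q^s)$, and each $P^s$ is singular with respect to $P^\infty$.*

(ii) *If the line is infinite and $\sum_k\rho_k^{-2}<\infty$, then each $P^s$ is absolutely continuous with respect to $P^\infty$, and*

$$\mathrm{KL}(P^s\|P^\infty)\le\sum_kb(\rho_k/\mu^2)+\log2<\infty.\tag{4.1}$$

PROOF. Part (ii) follows from (3.6) by shift invariance and by letting $n\to\infty$. On a finite line $X^N$ is a marker of $\theta_N$, so Lemma 3.2 gives the reduction.

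Consider now an infinite line with $\sum a_n^{-2}=\infty$, or equivalently $\sum(1+a_n)^{-2}=\infty$. Fix $t\ne0$ and let $\theta$ take the values $0$ and $t$ with equal probability. Write $P$ and $E$ for this model. Adjoin to every $\mathcal G_n$ a reversed marker $U$ of the time $0$. As $U$ is independent of the rest, this changes no conditional law of the other variables. The centers $m_n$ are now $\mathcal G_n$-measurable, and (3.5) holds under $P$. Put

$$p_n=P[\theta=t\mid\mathcal G_n],\qquad p_n^+=P[\theta=t\mid\mathcal G_n,V^n].$$

By Lemma 3.2, the odds of $p_n^+$ equal $\ell_{Y^{n,0}}(t)$, so the law of $p_n^+$ does not depend on $n$. Since $(p_n)$ is a martingale and $p_n=E[p_n^+\mid\mathcal G_n]$, the sequence

$$\delta_n=E(p_n^+-p_n)^2=E(p_n^+)^2-Ep_n^2$$

is nonincreasing. We show that it tends to zero.

*Step 1.* For $i\in\{0,t\}$, let $\nu_n^i$ be the conditional law of $\theta_n-m_n$ given $\mathcal G_n$ and $\theta=i$. For $h\in C_c^1(\mathbb R)$ put $\Delta_n(h)=\int h\,d(\nu_n^t-\nu_n^0)$ and

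$$S=\int f(u-m_n)\,dX^n_u,\qquad f=\frac{a_nh-h'}{1+a_n}.\tag{4.2}$$

The conditional mean of $S$ given $\mathcal G_n$, $\theta$ and $\theta_n$ is

$$\int_0^\infty e^{-a_nv}f(\theta_n-m_n+v)\,dv=\frac{h(\theta_n-m_n)}{1+a_n}.$$

Also $E[S^2\mid\mathcal G_n]\le\|f\|_1^2+\|f\|_2^2\le C_h$, uniformly in $n$. Since $S$ is $\mathcal G_{n+1}$-measurable,

$$E[(p_{n+1}-p_n)S\mid\mathcal G_n]=E[(\mathbf 1_{\{\theta=t\}}-p_n)S\mid\mathcal G_n]=\frac{p_n(1-p_n)\Delta_n(h)}{1+a_n}.$$

The Cauchy–Schwarz inequality now gives

$$\sum_n\frac{E[(p_n(1-p_n)\Delta_n(h))^2]}{(1+a_n)^2}\le C_h\sum_nE(p_{n+1}-p_n)^2\le C_h.$$

The series $\sum(1+a_n)^{-2}$ diverges. Hence, for any finite family $h_1,\dots,h_J$,

$$\liminf_nE\Big[p_n(1-p_n)\sum_j|\Delta_n(h_j)|\Big]=0.\tag{4.3}$$

*Step 2.* Given $\mathcal G_n$ and $\theta=i$, the marker $V^n$ has law $M_n^i=\int Q^{m_n+u}\,\nu_n^i(du)$. By Bayes' formula,

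$$E|p_n^+-p_n|=E\big[p_n(1-p_n)\|M_n^t-M_n^0\|\big],\tag{4.4}$$

where $\|\cdot\|$ is the total variation norm. By Pinsker's inequality,

$$\|Q^u-Q^v\|\le|u-v|^{1/2}.\tag{4.5}$$

Fix $K,\varepsilon>0$. Choose nonnegative $h_1,\dots,h_J\in C_c^1$ whose sum is at most 1 and equals 1 on $[-K,K]$, with each $h_j$ supported in an interval of length $\varepsilon$ containing a point $u_j$. Comparing $M_n^i$ with $\sum_j(\int h_j\,d\nu_n^i)\,Q^{m_n+u_j}$ gives

$$\|M_n^t-M_n^0\|\le2\sqrt\varepsilon+\sum_j|\Delta_n(h_j)|+(\nu_n^0+\nu_n^t)(\{|u|>K\}).$$

From (4.3) and (4.4) we obtain

$$\liminf_nE|p_n^+-p_n|\le\sqrt\varepsilon+\sup_nP[\,|\theta_n-m_n|>K\,].$$

By (3.5) the right side can be made arbitrarily small. As $\delta_n$ is nonincreasing, $\delta_n\to0$.

*Step 3.* It follows that $p_n^+$ converges in $L^2(P)$ to $p_\infty$, the a posteriori probability given all the sensors. Hence $\ell_{Y^{n,0}}(t)\to L(t)=p_\infty/(1-p_\infty)$ in $P^0$-probability. The limit has the same law as each term, so it is positive with mean one. Therefore $P^t\ll P^0$ with density $L(t)$.

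Define $Y$ by $\ell_Y=L$. For each $t$ we have $Y^{n,0}_t\to Y_t$ in probability. So under $P^0$ the process $Y$ has the finite-dimensional distributions of $Q^0$, and we take its continuous modification. Under $P^s=\ell_Y(s)P^0$ it has law $Q^s$. This proves (2.3).

It remains to prove singularity, on a finite or infinite line. Let $Z_s$ be the density of the part of $P^s$ that is absolutely continuous with respect to $P^\infty$. By shift invariance, $z=E^\infty\sqrt{Z_s}$ does not depend on $s$. By (2.3), the Hellinger affinity of $P^r$ and $P^s$ is $e^{-|r-s|/8}$, and it dominates $E^\infty\sqrt{Z_rZ_s}$. Thus

$$z^2\le E^\infty\Big(\frac1n\sum_{s=1}^n\sqrt{Z_s}\Big)^2=O(1/n),$$

and $z=0$. $\square$

For $(Q^s)$, the minimax mean square error is attained by the Pitman estimator, the a posteriori mean for the flat prior, and equals $16\zeta(3)/\mu^4$ ([8], Chapter VII, and [17]). In case (i) the same value therefore holds for the moving source, whatever its rates. In case (ii) the information about $\theta$ in the whole record is at most the right side of (4.1), for every prior.

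EXAMPLE 4.2. If $\rho_k=(k+1)^\gamma$, the reduction holds exactly when $\gamma\le1/2$. For $1/2<\gamma\le1$ the source occupies some sensor at all times after $\theta$, and yet no test separates it from noise with certainty.

COROLLARY 4.3. *Let the source occupy sensor $0$ before $\theta_1$, sensor $k$ on $[\theta_k,\theta_{k+1})$ for $0<k<N$, and sensor $N$ after $\theta_N$. Let the spacings be independent and exponential with arbitrary known rates. Take any one change point $\theta_j$ as the unknown parameter. Then the experiment reduces to $(Q^s)$ with $\mu$ replaced by $\sqrt2\,\mu$. In particular, the minimax mean square error for $\theta_j$ is*

$$4\zeta(3)/\mu^4\tag{4.6}$$

*for all $N$, all $j$ and all rates, exactly as for a single change point.*

PROOF. Given $\theta_j=s$, the sensors $k\ge j$ and the sensors $k<j$ are independent. By Lemma 3.2 and its time reversal, they reduce to a marker $Y$ and a reversed marker $U$ of $s$. The joint likelihood is $\ell_Y(s)\tilde\ell_U(s)=\exp(U_s-Y_s)$. The process $\widehat Y_t=(Y_t-U_t+t)/\sqrt2$ is a Wiener process that acquires the drift $\sqrt2$ at time $s$, and the likelihood equals $\exp(-\sqrt2\,\widehat Y_s+s)$. This is (2.3) with drift $\sqrt2$. $\square$

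**5. The variational and Bayesian problems.** The statistic $Y$ in Theorem 4.1 depends on future observations, so it cannot be used to raise an alarm. In this section the line is infinite and $\rho_k\equiv\rho$. Put

$$I=\rho\,b(\rho/\mu^2)=\rho\Big(\log\frac\rho{\mu^2}-\psi\Big(\frac\rho{\mu^2}\Big)\Big)-\frac{\mu^2}2.\tag{5.1}$$

Let $L_{s,t}$ be the density of $P^s$ with respect to $P^\infty$ on $\mathcal F_t$. We first prove a substitute for Wald's identity.

LEMMA 5.1. *For every bounded stopping time $\sigma$,*

$$I\,E^0\sigma-\log2\le E^0\log L_{0,\sigma}\le I\,E^0\sigma+\log2+1+\log(1+\rho E^0\sigma).\tag{5.2}$$

PROOF. Work under $P^0$ and let $\sigma\le T$. The position $\xi_t$ of the source is a Poisson process, so $E\xi_\sigma=\rho E\sigma$. Let $K_n'$ be the relative entropy of $P^0$ with respect to $P^\infty$ on $\mathcal F_\sigma\vee\mathcal G_n$. Given the path of the source, the sensors $k\ge n$ on $[0,T]$ are independent of $\mathcal G_n$ and have relative entropy $(T-\theta_n)^+/2$. By the chain rule and convexity,

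$$0\le K_n'-K_n\le\tfrac12E(T-\theta_n)^+\to0.\tag{5.3}$$

Given $\mathcal F_\sigma$, the law of the increments of the first $n$ sensors after $\sigma$ is a mixture over the values $j$ of $\xi_\sigma$. By the strong Markov property, the $j$th component has relative entropy $K_{(n-j)^+}$. The relative entropy of a mixture is at most the average of those of its components. It falls short of that average by at most the entropy of the weights. Thus the chain rule at $\sigma$ gives

$$0\le E\log L_{0,\sigma}+EK_{(n-\xi_\sigma)^+}-K_n'\le H(\xi_\sigma\mid\mathcal F_\sigma)\le1+\log(1+\rho E\sigma),\tag{5.4}$$

where $H$ is Shannon entropy. The last step uses that the geometric law maximizes entropy for a given mean.

By (3.6), the difference $K_n-EK_{(n-\xi_\sigma)^+}$ lies within $\log2$ of $b(\rho)E(\xi_\sigma\wedge n)$, which tends to $I\,E\sigma$. Combining this with (5.3) and (5.4) proves (5.2). $\square$

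The a posteriori odds $\Phi_t=\pi_t/(1-\pi_t)$ form a continuous process, given by

$$\Phi_t=e^{\lambda t}\Big(\frac\pi{1-\pi}L_{0,t}+\int_0^t\lambda e^{-\lambda s}L_{s,t}\,ds\Big).\tag{5.5}$$

THEOREM 5.2. *Let $\tau_\alpha=\inf\{t\ge0:\pi_t\ge1-\alpha\}$. There is a constant $C=C(\pi,\lambda,\mu,\rho)$ such that, for $0<\alpha\le1/4$, we have $P_\pi[\tau_\alpha<\theta]\le\alpha$ and*

$$\frac{\log(1/\alpha)-\log\log(1/\alpha)-C}{I+\lambda}\le d(\alpha)\le E_\pi[\tau_\alpha-\theta]^+\le\frac{\log(1/\alpha)+C}{I+\lambda}.\tag{5.6}$$

*Moreover, as $c\downarrow0$, both $V(\pi)$ and the Bayesian risk of $\tau_c$ are of the form*

$$\frac{c\log(1/c)}{I+\lambda}+O\big(c\log\log(1/c)\big).\tag{5.7}$$

PROOF. Given $\theta$ and the observations up to $\theta$, the later increments are distributed as under $P^0$. So Lemma 5.1 applies conditionally to bounded stopping times counted from $\theta$.

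*Upper bound.* Keep in (5.5) only those paths of the source that are at sensor $0$ at time $\theta$. This gives

$$\Phi_t\ge\varphi_\theta\,e^{\lambda(t-\theta)}L_{\theta,t}\qquad(t\ge\theta),$$

where $\varphi_0=\pi/(1-\pi)$ and, for $s>0$,

$$\varphi_s=\lambda\int_0^s\exp\big(X^0_s-X^0_u-(\rho+\tfrac12)(s-u)\big)\,du.$$

Jensen's inequality on the interval $[(s-1)^+,s]$ shows that $E_\pi(\log\varphi_\theta)^-<\infty$.

Put $\sigma=(\tau_\alpha-\theta)^+\wedge T$. If $\sigma>0$, then $\Phi_{\theta+\sigma}\le1/\alpha$ by continuity. In all cases, therefore,

$$\lambda\sigma+\log L_{\theta,\theta+\sigma}\le\log(1/\alpha)+(\log\varphi_\theta)^-.$$

Take expectations, use the left inequality in (5.2) and let $T\to\infty$. This gives the last inequality in (5.6). In particular $\tau_\alpha$ is finite, and $P_\pi[\tau_\alpha<\theta]=E_\pi[1-\pi_{\tau_\alpha}]\le\alpha$.

*Lower bound.* First let $\tau$ be bounded, with $P_\pi[\tau<\theta]\le\alpha\le1/2$, and put $D=E_\pi[\tau-\theta]^+$. We have $E_\pi[\Phi_\tau^{-1};\tau\ge\theta]\le E_\pi[1-\pi_\tau]\le\alpha$. By Jensen's inequality,

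$$E_\pi[\log\Phi_\tau;\tau\ge\theta]\ge(1-\alpha)\log\frac{1-\alpha}\alpha.\tag{5.8}$$

Let $Z_t$ be the density of $P_\pi$ with respect to $P^\infty$ on $\mathcal F_t$. Then $(1-\pi)e^{-\lambda t}\Phi_t\le Z_t$. Also $E^s[Z_\tau/L_{s,\tau};\tau\ge s]\le E^\infty Z_\tau=1$ for every $s$. Using $\log x\le x$ and $\lambda E_\pi[\tau;\tau\ge\theta]\le\lambda D+1$, we get

$$E_\pi[\log\Phi_\tau;\tau\ge\theta]\le2-\log(1-\pi)+\lambda D+E_\pi[\log L_{\theta,\tau};\tau\ge\theta].$$

By the right inequality in (5.2) and concavity of the logarithm, the last term is at most $ID+\log2+1+\log(1+\rho D)$. Together with (5.8), this yields

$$(I+\lambda)D+\log(1+\rho D)\ge\log(1/\alpha)-C.\tag{5.9}$$

For general $\tau$ and $\alpha\le1/4$, apply this to $\tau\wedge T$, whose false alarm probability is at most $\alpha+e^{-\lambda T}$, and let $T\to\infty$. Either $(I+\lambda)D\ge\log(1/\alpha)$, or $\log(1+\rho D)\le\log\log(1/\alpha)+C$. In both cases the first inequality in (5.6) holds.

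Finally, (5.6) with $\alpha=c$ gives the upper bound in (5.7). Any rule that does at least as well as $\tau_c$ has false alarm probability $O(c\log(1/c))$. The lower bound in (5.6) at that level gives the lower bound in (5.7). $\square$

REMARK 5.3. As $\rho\downarrow0$, the rate $I$ tends to the classical value $\mu^2/2$. As $\rho\to\infty$, we have $I\sim\mu^4/(12\rho)$. Thus fast motion makes the observations almost useless for a timely alarm, while by Theorem 4.1 it does not affect the final estimate of $\theta$ at all. We do not know whether the iterated logarithm in (5.6) can be removed.

**6. A compound Poisson source with exponential jumps.** The reduction is not confined to Wiener noise. Let $\Gamma^k$ be independent two-sided gamma processes with Lévy measure $\kappa x^{-1}e^{-x}dx$. Let $\varepsilon_k$ be independent standard exponential variables, let $\rho_k\equiv\rho$, and suppose that we observe the increments of

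$$X^k_t=\Gamma^k_t+\varepsilon_k\mathbf 1_{\{t\ge\theta_{k+1}\}}\qquad(k=0,1,\dots).\tag{6.1}$$

The signal is then a compound Poisson process with exponential jumps, switched on at $\theta$, each of whose jumps is hidden in a different sensor. The likelihood is a continuous-time form of the strict-weak polymer [2, 12].

Put $m=\kappa/\rho$ and

$$\nu_1(dy)=\frac{\kappa e^{-my}}{1-e^{-y}}\,dy,\qquad \nu_0(dy)=e^{-y}\nu_1(dy)\qquad(y>0).\tag{6.2}$$

In this section $Q^s$ is the law of a driftless subordinator whose Lévy measure changes from $\nu_0$ to $\nu_1$ at time $s$. Since $\nu_1-\nu_0=\kappa e^{-my}dy$, the change adds a compound Poisson process with intensity $\rho$ and exponential jumps of parameter $m$. The likelihood is $\ell_Y(s)=\exp(-Y_s+\rho s)$, and markers are defined with these laws.

THEOREM 6.1. *The laws of the observations* (6.1) *reduce to this family $(Q^s)$.*

PROOF. The proof of the reduction in Theorem 4.1(i) depends on the model only through Lemma 3.1(i), the bound (3.5), the statistic (4.2) and the estimate (4.5). We establish their counterparts. The rest of the argument is unchanged, except that the modification in Step 3 is right-continuous.

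*One sensor.* Let $X$ be a gamma process with an extra standard exponential jump at $s+\eta$, and let $V$ be a marker of $s+\eta$. Under $R^r$, let $X$ be a plain gamma process and let $V$ be independent with law $Q^r$. By Mecke's formula, the law of $(X,V)$ has density $\Lambda(s)/\ell_V(r)$ with respect to $R^r$, where

$$\Lambda(t)=\frac{g_t\,\ell_V(t)}m,\qquad g_t=\int_{(t,\infty)}e^{-(V_u-V_t)}\,dX_u.$$

Define $Y$ by $\ell_Y=\Lambda/\Lambda(0)$. As in Lemma 3.1, it suffices to show that, under $R^0$, $(Y_t)_{t\ge0}$ is a subordinator with Lévy measure $\nu_1$ independent of $g_0$.

For integers $p\ge0$, the Laplace exponent of $V$ on $[0,\infty)$ is $\phi(p)=\kappa\sum_{i<p}(m+i)^{-1}$. The process $(g_t)_{t\ge0}$ is stationary, and its moments are finite by Minkowski's inequality. Put $A_t=e^{-V_t}g_t=e^{-Y_t}g_0$ and $M_{p,n}(t)=E[A_t^pg_0^n]$.

Build the pair $(A_t,g_0)$ from $(g_t,g_t)$ by running time backward from $t$ to $0$. A jump $y$ of $V$ multiplies both coordinates by $e^{-y}$, and a jump $x$ of $X$ adds $x$ to the second. Hence

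$$M_{p,n}'=-\phi(p+n)M_{p,n}+\kappa\sum_{j=1}^n\binom nj(j-1)!\,M_{p,n-j}.\tag{6.3}$$

Write $(z)_n=z(z+1)\cdots(z+n-1)$. Differentiating Vandermonde's identity for $(z+w)_n$ at $w=0$ gives

$$(z)_n\sum_{i<n}\frac1{z+i}=\sum_{j=1}^n\binom nj(j-1)!\,(z)_{n-j}.\tag{6.4}$$

Since $M_{0,n}$ is constant, (6.3) and (6.4) with $z=m$ give $Eg_0^n=(m)_n$. With $z=m+p$, they show that the triangular system (6.3) has the solution $M_{p,n}(t)=e^{-t\phi(p)}(m)_{p+n}$. Both $A_t$ and $g_0$ have exponential moments, so their joint moments determine their law. Thus $Y_t$ is independent of $g_0$ and is distributed as $V_t$.

For $0<t_1<\dots<t_k$, argue by induction on $k$. The increments of $Y$ between $t_1,\dots,t_k$ are independent of $g_{t_1}$. They and $g_{t_1}$ are jointly independent of the increments of $(X,V)$ on $(0,t_1]$. The pair $(g_0,Y_{t_1})$ is a function of $g_{t_1}$ and of the latter increments. So $g_0$ and all the successive increments of $Y$ are independent, as required.

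*Tightness.* Read backward from $\theta_{n+1}$, the sensors $n-1,\dots,0$ followed by a reversed marker of $\theta_1$ form a chain of the type just treated. The reduced likelihood is integrable, since its logarithm has negative drift on both sides. Its median $m_n$ estimates $\theta_{n+1}$ with an error whose law does not depend on $n$. As in Lemma 3.3, tightness persists when the reversed marker of $\theta_1$ is replaced by one of the time $0$. Since $\theta_{n+1}-\theta_n$ is exponential with rate $\rho$, (3.5) follows.

*The statistic $S$.* Take $S=\int f(u-m_n)\,d(X^n_u-\kappa u)$ with $f=h-h'/\rho$. Its conditional mean is $h(\theta_n-m_n)$, and its conditional second moment is at most $\kappa\|f\|_2^2+2\|f\|_\infty^2$. So Step 1 holds with $1+a_n$ replaced by $1$.

*Continuity.* The relative entropies between the $Q^u$ satisfy $\mathrm{KL}(Q^u\|Q^v)\le C|u-v|$. Hence (4.5) holds up to a constant factor. $\square$

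## REFERENCES

[1] ALBERTS, T., RASSOUL-AGHA, F. and SIMPER, M. (2020). Busemann functions and semi-infinite O'Connell–Yor polymers. *Bernoulli* **26** 1927–1955.

[2] CORWIN, I., SEPPÄLÄINEN, T. and SHEN, H. (2015). The strict-weak lattice polymer. *J. Stat. Phys.* **160** 1027–1053.

[3] DAYANIK, S. and SEZER, S. O. (2006). Compound Poisson disorder problem. *Math. Oper. Res.* **31** 649–672.

[4] DUFRESNE, D. (1990). The distribution of a perpetuity, with applications to risk theory and pension funding. *Scand. Actuar. J.* 39–79.

[5] FUH, C.-D. and TARTAKOVSKY, A. G. (2019). Asymptotic Bayesian theory of quickest change detection for hidden Markov models. *IEEE Trans. Inform. Theory* **65** 511–529.

[6] GAPEEV, P. V. (2005). The disorder problem for compound Poisson processes with exponential jumps. *Ann. Appl. Probab.* **15** 487–499.

[7] GERBINO, F., GIACHETTI, G., LE DOUSSAL, P. and DE LUCA, A. (2026). Bayesian monitoring of a diffusive particle in one dimension. arXiv:2609.28655.

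[8] IBRAGIMOV, I. A. and HAS'MINSKII, R. Z. (1981). *Statistical Estimation: Asymptotic Theory*. Springer, New York.

[9] JANJIGIAN, C. (2015). Large deviations of the free energy in the O'Connell–Yor polymer. *J. Stat. Phys.* **160** 1054–1080.

[10] KIM, S. W. P. and LAMACRAFT, A. (2024). The planted directed polymer: Inferring a random walk from noisy images. arXiv:2404.07263.

[11] MATSUMOTO, H. and YOR, M. (2001). A relationship between Brownian motions with opposite drifts via certain enlargements of the Brownian filtration. *Osaka J. Math.* **38** 383–398.

[12] O'CONNELL, N. and ORTMANN, J. (2015). Tracy–Widom asymptotics for a random polymer model with gamma-distributed weights. *Electron. J. Probab.* **20**.

[13] O'CONNELL, N. and YOR, M. (2001). Brownian analogues of Burke's theorem. *Stochastic Process. Appl.* **96** 285–304.

[14] PESKIR, G. and SHIRYAEV, A. N. (2002). Solving the Poisson disorder problem. In *Advances in Finance and Stochastics* 295–312. Springer, Berlin.

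[15] RAGHAVAN, V. and VEERAVALLI, V. V. (2010). Quickest change detection of a Markov process across a sensor array. *IEEE Trans. Inform. Theory* **56** 1961–1981.

[16] ROVATSOS, G., MOUSTAKIDES, G. V. and VEERAVALLI, V. V. (2020). Quickest detection of moving anomalies in sensor networks. arXiv:2007.14475.

[17] RUBIN, H. and SONG, K.-S. (1995). Exact computation of the asymptotic efficiency of maximum likelihood estimators of a discontinuous signal in a Gaussian white noise. *Ann. Statist.* **23** 732–739.

[18] SEPPÄLÄINEN, T. and VALKÓ, B. (2010). Bounds for scaling exponents for a 1+1 dimensional directed polymer in a Brownian environment. *ALEA* **7** 451–476.

[19] SHIRYAEV, A. N. (1978). *Optimal Stopping Rules*. Springer, Berlin.

[20] TARTAKOVSKY, A. G. and VEERAVALLI, V. V. (2005). General asymptotic Bayesian theory of quickest change detection. *Theory Probab. Appl.* **49** 458–497.

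[21] VERZELEN, N., FROMONT, M., LERASLE, M. and REYNAUD-BOURET, P. (2023). Optimal change-point detection and localization. *Ann. Statist.* **51** 1586–1610.
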